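\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\df}{\hat{\mathsf{df}}}
\newcommand{\hp}{\hat\psi}
\newcommand{\bp}{\bar\psi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Out-of-sample error estimation for M-estimators without strong convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellec introduced an estimate of the out-of-sample error of penalized $M$-estimators in linear regression with Gaussian design. He proved its accuracy for bounded $p/n$ under strong convexity, and for $\ell_1$ penalties with a sparse signal and a large tuning parameter. We show that his bound holds for every convex penalty and every convex loss with 1-Lipschitz derivative, at the same optimal rate $n^{-1/2}$ and with exponential tails. A second bound has absolute constants and an observable right-hand side. It holds for all $(n,p)$ as soon as the trace of the Jacobian of the score exceeds a multiple of $\log(n+p)$, and each of its three terms is needed, up to a logarithmic factor. This gives finite-sample confidence intervals for the error of the Lasso and the Huber Lasso at any tuning parameters, with no condition on the signal or on the contamination. The proofs use injective changes of variables in place of Gaussian integration by parts.
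\end{abstract}
\maketitle

\section{Introduction}

We observe $(X,y)$ with $y=X\beta+\ep$. The rows $x_i$ of $X\in\R^{n\times p}$ are iid $N(0,\Sigma)$, and the noise $\ep$ is independent of $X$ and may have no moments. Given a convex loss $\rho$ with derivative $\psi$ and a convex penalty $g$, let
\begin{equation}\label{est}
\hat\beta\in\argmin_{b\in\R^p}\Big(\frac1n\sum_{i=1}^n\rho(y_i-x_i^\top b)+g(b)\Big),
\qquad h=\hat\beta-\beta,\qquad \hp=\psi(y-X\hat\beta),
\end{equation}
with $\psi$ applied to each coordinate. The quantity to be estimated is the out-of-sample error $R=\|\Sigma^{1/2}h\|^2$. Bellec \cite{B23} proposed
\begin{equation}\label{Rhat}
\hat R=\frac{\|\hp\|^2(2\df-p)+\|\Sigma^{-1/2}X^\top\hp\|^2}{\Tr[V]^2},
\qquad V=\frac{\partial\hp}{\partial y},\qquad \df=\Tr\frac{\partial X\hat\beta}{\partial y}.
\end{equation}
For $p/n\le\gamma$ and a strongly convex penalty, his Theorem 2.1 states that
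\begin{equation}\label{old}
\E\big|(\tfrac1n\Tr V)^2\Rem\big|=O(n^{-1/2}),\qquad \Rem=\frac{R-\hat R}{\|\hp\|^2/n+R},
\end{equation}
with a constant that depends on $\gamma$ and on the modulus of convexity. The theorem also covers strongly convex losses when $\gamma<1$. On an event of high probability it covers the Lasso and the Huber Lasso, if the signal and the contamination are sparse, $\Sigma$ is well conditioned and the tuning parameter is large. The problem of finding all pairs $(\rho,g)$ for which \eqref{old} holds is left open in \cite[Section 2.1]{B23}.

For the square loss, $\hat R$ goes back to work on least squares \cite{Leeb} and on the Lasso \cite{BEM,MM}. The Lasso theory of \cite{CMW} allows any fixed tuning parameter under a sparsity condition. Strong convexity has since been removed in two special cases. Consistency holds for the square loss with any convex penalty when $\gamma<1$ \cite[Appendix A.7]{CGCV}, and for a class of robust losses when $g=0$ and the noise has a smooth component \cite{BK}. The results we know of for a general loss together with a general penalty, including \cite{BS} and the recent analyses of approximate leave-one-out \cite{ALO1,ALO2}, assume strong convexity.

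\medskip\noindent\textbf{Contributions.}
Theorem \ref{thm1} settles the problem above: \eqref{old} holds for every convex $g$ and every convex $\rho$ with 1-Lipschitz derivative. The constant depends on $\gamma$ only, and the deviations have exponential tails.

The bound \eqref{old} is sharp when $p$ and $\Tr V$ are of order $n$, but it gives consistency only if $\Tr V\gg n^{3/4}$. Theorem \ref{thm2} covers all $(n,p)$ and requires only $\Tr V\gtrsim\log(n+p)$. With $\omega=\|\hp\|/\Tr V$, it gives
\[
|\hat R-R|\lesssim \frac{R}{\sqrt{\Tr V}}+\omega\sqrt R+\omega^2\sqrt p
\]
up to a logarithmic factor. None of the three terms can be omitted. On the right, $R$ may be replaced by $\max(\hat R,0)$, which yields a confidence interval.

\medskip\noindent\textbf{Organization.}
Section \ref{sec:main} states the results and derives them from two probabilistic inequalities. Section \ref{sec:der} treats the derivatives and the law of the $M$-estimator. Sections \ref{sec:row} and \ref{sec:two} prove the two inequalities.

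\medskip\noindent\textbf{Notation.}
We set $N=n+p$. The letters $C,c$ denote positive absolute constants whose values may change. We write $\|\cdot\|$ for the Euclidean or operator norm, $I\{\cdot\}$ for an indicator, $x_+=\max(x,0)$, and $\varphi$ for the standard normal density in any dimension.

\section{Main result}\label{sec:main}

\subsection{Assumptions}
The following two assumptions are in force throughout.

\begin{assumption}[Loss and penalty]
The loss $\rho$ is convex and $\psi=\rho'$ is 1-Lipschitz. The penalty $g:\R^p\to\R\cup\{+\infty\}$ is deterministic, proper, lower semicontinuous and convex. For almost every $X$, the minimum in \eqref{est} is attained for all $y$.
\end{assumption}

\begin{assumption}[Distribution]
The design has iid $N(0,\Sigma)$ rows with $\Sigma$ invertible. The noise is independent of $X$ and has a Lebesgue density $f$ on $\R^n$.
\end{assumption}

\subsection{Jacobians at the observed data}
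The vector $\hp$ does not depend on the choice of minimizer, and it is a 1-Lipschitz function of $y$ \cite[Section 4.1]{B23}. Hence $V$ exists almost surely, and $V=0$ almost surely on $\{\hp=0\}$. On $\{\hp\ne0\}$, Lemma \ref{lem:KJ} below shows that $\df$ exists. We read $\Tr[V]^2\hat R$ as the numerator in \eqref{Rhat}, also when $\Tr V=0$. On $\{\hp=0\}$ we set $\df=0$, and we use the convention $0/0=0$.

\subsection{Main result}

\begin{theorem}\label{thm1}
For all $n,p$ and $1\le t\le N$, with probability at least $1-Ce^{-t}$,
\begin{align}
\big|\Tr[V]^2(\hat R-R)\big|&\le C\sqrt{tN}\,\big(\|\hp\|^2+NR\big),\label{main1}\\
\df\,\|\hp\|^2&\le C\big(\Tr V+\sqrt{tN}\big)\big(\|\hp\|^2+NR\big).\label{main1b}
\end{align}
If $p/n\le\gamma$, then $\E|(\frac1n\Tr V)^2\Rem|\le C(1+\gamma)^{3/2}n^{-1/2}$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $t\ge1$, $\ell=t+\log N$ and $\omega=\|\hp\|/\Tr V$. Outside an event of probability at most $Ce^{-t}$, the condition $\Tr V\ge C\ell$ implies
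\begin{equation}\label{main2}
|\hat R-R|\le C\Big\{R_*\sqrt{\frac{\ell}{\Tr V}}+\omega\sqrt{\ell R_*}+\omega^2\big(\sqrt{\ell p}+\ell\big)\Big\}
\end{equation}
both for $R_*=R$ and for $R_*=\hat R_+$.
\end{theorem}

By a union bound, both theorems apply simultaneously to $m$ pairs $(\rho,g)$ once $t$ is replaced by $t+\log m$.

Each term of \eqref{main2} is needed. Take the square loss, $\Sigma=I_p$ and $\ep\sim N(0,I_n)$.
\begin{itemize}
\item Let $g=0$ and $1\ll n-p\ll p$. Then $\Tr V=n-p$, and $\hat R=p\chi^2_{n-p}/(n-p)^2$ is independent of $R$, as noted in \cite{B23}. The error is at least of order $R/\sqrt{\Tr V}$. The same example with $n=2p$ shows that the rate $n^{-1/2}$ in Theorem \ref{thm1} is optimal.
\item Let $p=1$ and let $g$ be the convex indicator of a point, with $1/n\ll R\ll1$. Then $\hat R-R=-2hX^\top\ep/n+O_{\mathbb P}(R/\sqrt n+1/n)$, which has order $\omega\sqrt R$.
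\item Let $g$ be the convex indicator of $\{\beta\}$. Then $\hat R-R=\omega^2(\chi^2_p-p)$.
\end{itemize}
We do not know whether $\ell$ can always be replaced by $t$. The next result removes the logarithm when the orders of magnitude are deterministic, at the price of additional terms. It gives the exact rate in the three examples (in the last one, for $p\le n^2$).

\begin{proposition}\label{prop:scale}
Fix $t\ge1$, $\nu\ge Ct$ and $b\ge t$. Outside an event of probability at most $Ce^{-t}$, the conditions
\[
\nu\le\Tr V\le2\nu,\qquad \df+\Tr[V]\big(|\hp^\top Xh|+\Tr[V]R\big)/\|\hp\|^2\le b
\]
imply $|\hat R-R|\le C\omega^2\big\{\sqrt{t(p+b+b^2/\nu)}+tN/\nu\big\}$.
\end{proposition}

\subsection{The Lasso and the Huber Lasso}
Let $\rho$ be the square loss or a Huber loss with any threshold, and let $\hat I=\{i:\psi'(y_i-x_i^\top\hat\beta)=1\}$. Then $\df+\Tr V=|\hat I|$ on $\{\hp\ne0\}$, by \eqref{HV} below. So \eqref{main1b} gives, for every penalty,
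\[
\Tr V\ge c|\hat I|\big/\big(1+NR/\|\hp\|^2\big)-\sqrt{tN}.
\]
For an $\ell_1$ penalty, $\df=|\hat S|$, where $\hat S$ is the support of $\hat\beta$ \cite[Section 2]{B23}. Theorem \ref{thm2} then applies whenever $|\hat I|-|\hat S|\ge C\ell$, whatever the signal, the covariance, the contamination and the tuning parameters. The simulations in \cite{B23} had suggested that large tuning parameters are unnecessary.

\subsection{The remaining assumptions cannot be dropped}
Let $p=1$, $\ep\sim N(0,I_n)$, and let $g$ force $h=1$, so that $R=1$. For the absolute loss, $V=0$ while the numerator of $\hat R$ has order $n^2$, so \eqref{main1} fails.

Next let the $x_i$ be iid with mean 0 and variance 1, and take $\psi(z)=(2z+\sin(uz+v)/u)/3$ with $u\ne0$. Then $\hat R$ converges to $(\E[x_1\psi(\ep_1-x_1)]/\E[\psi'(\ep_1-x_1)])^2$, where the first expectation is negative. If this limit is 1 for all $u,v$, then $\E[x_1e^{-iux_1}]=-iu\,\E[e^{-iux_1}]$ for all $u$. This forces $x_1\sim N(0,1)$.

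\subsection{Proof ingredients and two new probabilistic inequalities}
As in \cite{B23}, a linear change of variables reduces everything to $\Sigma=I_p$. All claims are trivial on $\{\hp=0\}$. The bound $\mathbb P(\|X\|>\sqrt n+\sqrt p+x)\le e^{-x^2/2}$ of \cite[Theorem II.13]{DS} gives $\mathbb P(\|X\|>3\sqrt N)\le e^{-N}$. We may therefore work on
\[
\Omega=\{\hp\ne0,\ \|X\|\le3\sqrt N\}.
\]
When $\hp\ne0$, put
\[
s=\|\hp\|,\qquad\bp=\hp/s,\qquad a=X^\top\bp,\qquad k=h/s,\qquad q=\|k\|.
\]
The quantity to be bounded is
\[
T=\Tr[V]^2(\hat R-R)/s^2=\|a\|^2+2\df-p-\Tr[V]^2q^2 .
\]

The first ingredient replaces $\df$ and $\Tr V$ by integers, which play the roles of $|\hat S|$ and $|\hat I|-|\hat S|$.

\begin{lemma}\label{lem:KJ}
Almost surely on $\{\hp\ne0\}$, the minimizer is unique and differentiable in $y$. The random integers $K,J\ge0$ constructed in Section \ref{sec:der} satisfy $K\le p$ and $K+J\le n$. Given $(X,y)$, each is distributed as a sum of independent Bernoulli variables, with respective means $\df$ and $\Tr V$.
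\end{lemma}

By Bernstein's inequality, outside an event of probability $4e^{-t}$,
\begin{equation}\label{bern}
|K-\df|\le C\big(\sqrt{t\,\df}+t\big),\qquad|J-\Tr V|\le C\big(\sqrt{t\Tr V}+t\big).
\end{equation}
Define
\[
\zeta=a+Jk,\qquad U=a^\top\zeta-(p-K),\qquad W=Jk^\top\zeta-K,\qquad \xi=|a^\top k|+(J+1)q^2.
\]
Then $|k^\top\zeta|\le\xi$, and
\begin{equation}\label{UW}
U+W=\|\zeta\|^2-p,\qquad T=U-W+2(\df-K)+(J^2-\Tr[V]^2)q^2 .
\end{equation}
To bound $|U|+|W|$, it suffices to bound $U+W$, $-U$ and $-W$ from above. One inequality gives all three bounds.

\begin{proposition}\label{prop:row}
Fix $\theta,\mu\ge0$ with $900\theta^2N\le\mu\le N$, and $u\in\R^p$ with $u=0$ unless $\mu=0$. Put $\phi=\theta a+\mu k-u$, $\delta=1-\phi^\top k$ and $E=\Omega\cap\{\delta\ge\frac12,\ \mu q^2\le\frac1{100}\}$. Then
\[
\E\Big[I\{E\}\,e^{-a^\top\phi-\|\phi\|^2/2}\,\frac{(1+\theta)^{p-K}\delta^J}{\max(1,\delta)}\,L(\mu\delta)\Big]\le4,
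\qquad L(x)=\sum_{l\ge0}\binom{(K-2)_+}{l}\frac{J!\,x^l}{(J+l)!}.
\]
\end{proposition}

\begin{corollary}\label{cor}
Let $t\ge1$. For each deterministic choice of $\theta,\mu$, each statement below holds on $\Omega$ outside an event of probability $4e^{-t}$.
\begin{enumerate}
\item[(a)] If $0<\theta\le\frac12$, then $(J-1)\log(1+\theta\sqrt Nq)\le C(t+\theta N)$.
\item[(b)] If $0<\theta\le\frac12$ and $\theta\xi\le\frac18$, then $U+W\le C\{t/\theta+\theta(p+J\xi^2)\}$.
\item[(c)] If $\theta\ge0$, $900\theta^2N\le\mu\le N$ and $\eta:=\theta|a^\top k|+\mu q^2\le\frac1{100}$, then for all real $j\ge\max(J+1,\mu)$ and $\kappa\in[0,K]$,
\[
-\theta U+\mu\Big(\frac\kappa j-k^\top\zeta\Big)\le C\Big\{t+\theta^2(p+\|a\|^2)+\mu^2q^2+j\eta^2+\frac{\mu^2}{j^2}\Big(\kappa+\frac{\kappa^2}j\Big)\Big\}.
\]
\end{enumerate}
\end{corollary}

The second inequality loses a polynomial factor but has no smallness conditions.

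\begin{proposition}\label{prop:two}
Put $M=K+J$, $\zeta_\nu=a+\nu k$ and $\tau_\nu=k^\top\zeta_\nu$. For every probability density $f_0$ on $\R^p$,
\[
\E\Big[I\{\hp\ne0\}\,q\,\frac{J!}{M!}\int_{\nu>0,\ \tau_\nu>-1}\frac{f_0(\zeta_\nu)}{\varphi(\zeta_\nu)}\,\frac{\nu^K(1+\tau_\nu)^Me^{-\nu\tau_\nu}}{(1+\nu)^2(2+\tau_\nu)^3}\,d\nu\Big]\le\sqrt{2\pi}\,N^3 .
\]
\end{proposition}

Several ideas in the proofs come from earlier work. Monotonicity of the optimality conditions is used as in \cite[Section 4]{B23}. The determinant tilt of the design given the fit appears, under strong convexity, in \cite{ALO1,ALO2}. The integers $K,J$ are obtained by volume sampling \cite{DRVW} and resemble the intrinsic volume variables of \cite{MT}. Proposition \ref{prop:row} is a nonlinear Gaussian change of variables in the spirit of \cite{Ramer}, and Corollary \ref{cor} uses the method of mixtures \cite{Robbins}. Proposition \ref{prop:two} uses Gordon's auxiliary problem \cite{Gordon,TAH}, but it compares the densities of the solutions rather than the optimal values.

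\subsection{Proof of the main result}
In each proof we discard a bounded number of events of probability at most $Ce^{-t}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\lambda=\sqrt{t/N}$ and $\Lambda=1+\sqrt Nq$. We claim that
\begin{equation}\label{claim}
|U|+|W|\le C\lambda N\Lambda^2 .
\end{equation}
Apply Corollary \ref{cor}(a) with $\theta=\lambda/2$. Since $1/\log(1+x)\le1+1/x$ and $J\le N$, we get
\[
J+1\le C(\lambda N+N/\Lambda).
\]
As $\|a\|\le3\sqrt N$, it follows that $|U|+|W|\le C(N+J^2q^2)\le C(N+\lambda^2N\Lambda^2)$. This proves \eqref{claim} when $\lambda\Lambda^2>c_1$, where $c_1\le1$ is a small absolute constant.

Now let $\lambda\Lambda^2\le c_1$. There is $C_1\ge1$, not depending on $c_1$, such that
\[
J+1\le C_1N/\Lambda,\qquad\xi\le C_1\Lambda .
\]
For $c_1$ small enough, the three applications of Corollary \ref{cor} that follow are admissible.

Part (b) with $\theta=\lambda$ gives $U+W\le C\lambda N\Lambda$.

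In part (c), take $\theta=\lambda$, $\mu=900\lambda^2N$, $\kappa=0$ and $j=C_1N/\Lambda$. Then $\eta\le C\lambda\Lambda$. Both $\mu\xi$ and the right-hand side are at most $C\lambda^2N\Lambda$, so $-U\le C\lambda N\Lambda$.

In part (c) again, take $\theta=0$, $\mu=\lambda N$ and
\[
j=\max(J+1,\lambda N\Lambda/c_1),\qquad\kappa=\min(K,2C_1j\Lambda).
\]
Then $\eta\le c_1$, $j\le C_1N/\Lambda$ and $jq^2\le C_1\Lambda$. Multiplying by $j/\mu$ gives
\[
\kappa-jk^\top\zeta\le C\Big\{\lambda j+\mu\Big(jq^2+j^2q^4+\frac\kappa j+\frac{\kappa^2}{j^2}\Big)\Big\}\le C_2\lambda N\Lambda^2,
\]
where $C_2$ does not depend on $c_1$. Hence $\kappa\le(C_1+C_2c_1)j\Lambda<2C_1j\Lambda$ for small $c_1$, so $\kappa=K$. Therefore $-W\le C_2\lambda N\Lambda^2+(j-J)\xi\le C\lambda N\Lambda^2$. The three one-sided bounds prove \eqref{claim}.

Inequality \eqref{main1} follows from \eqref{bern}, \eqref{UW} and \eqref{claim}. So does \eqref{main1b}, because $K\le J\xi+|W|$ and $\xi\le C\Lambda^2$ on $\Omega$. For the expectation, integrate the tail bound over $t\le N$. On the exceptional event for $t=N$, use $|T|/(1+Nq^2)\le\|X\|^2+3N$ and the Cauchy--Schwarz inequality. This gives $\E[I\{\hp\ne0\}|T|/(1+Nq^2)]\le C\sqrt N$. Finally, $|(\frac1n\Tr V)^2\Rem|=|T|/(n(1+nq^2))$ on $\{\hp\ne0\}$.
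\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\Tr V\le n$, we may assume $t\le N$. By \eqref{bern}, $J$ is within a factor 2 of $\Tr V$. We claim that
\begin{equation}\label{claim2}
|U-W|\le C\big\{\sqrt{\ell p}+\ell+\sqrt\ell\,Jq+\sqrt\ell\,J^{3/2}q^2\big\}.
\end{equation}
Corollary \ref{cor}(a) with $\theta=1/N$ shows that $q\le\sqrt N$.

\emph{Case $q<N^{-3}$.} Let $\psi_0=\psi(\ep)$. Then $\|\hp-\psi_0\|\le\|Xh\|\le3\sqrt Nqs<s$. Hence $\psi_0\ne0$, and $\|a\|^2$ is within $C$ of $\|X^\top\psi_0\|^2/\|\psi_0\|^2$, which is $\chi^2_p$ given $\ep$. Thus $|\|a\|^2-p|\le C(\sqrt{tp}+t)$. Corollary \ref{cor}(c) with $\theta=0$, $\mu=cN$, $j=N$ and $\kappa=K$ gives $cK\le C(t+c^2K)$. For small $c$ this yields $K\le Ct$. Since $Jq\le1$, \eqref{claim2} follows.

\emph{Case $N^{-3}\le q\le\sqrt N$.} Let $\theta=\min(\frac12,\sqrt{\ell/p})$, and let $f_0$ be the equal mixture of the two laws $N(0,(1\pm\theta)^{-1}I_p)$. Then $f_0(x)/\varphi(x)\ge\frac12\exp(\frac\theta2|\|x\|^2-p|-\ell)$. Put $H(x,y)=x\log(x/y)-x+y$, so that $H(x,y)\ge(\sqrt x-\sqrt y)^2$, and define
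\begin{align*}
F(\nu)&=H(J,\nu)-H\big(M,\nu(1+\tau_\nu)\big)\\
&=K\log\nu+M\log(1+\tau_\nu)-\nu\tau_\nu+(J\log J-M\log M+K).
\end{align*}
By Stirling's formula, the last bracket is within $C\log N$ of $\log(J!/M!)$. Proposition \ref{prop:two} and Markov's inequality now imply
\begin{equation}\label{point}
F(\nu)+\tfrac\theta2\big|\|\zeta_\nu\|^2-p\big|\le C\ell
\quad\text{whenever }\nu,\ 1+\tau_\nu\in[N^{-C_3},N^{C_3}],
\end{equation}
for any fixed $C_3$, with $C$ depending on $C_3$. Indeed, $\tau_\nu$ increases with $\nu$, so the left-hand side is $N^{C}$-Lipschitz on $[\nu,\nu+1]$. It suffices to restrict the integral to $[\nu,\nu+N^{-C}]$.

Let $\nu_1$ be the positive root of the quadratic equation $\nu(1+\tau_\nu)=M$. The bounds on $q$ and $\|a\|$ place $\nu_1$ and $M/\nu_1$ in $[2N^{-C_3},N^{C_3}/2]$ for an absolute $C_3$. As $F(\nu_1)=H(J,\nu_1)\ge0$, \eqref{point} gives
\begin{equation}\label{nu1}
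|\nu_1-J|\le C\sqrt{\ell J},\qquad\big|\|\zeta_{\nu_1}\|^2-p\big|\le C(\sqrt{\ell p}+\ell).
\end{equation}
With $b_1=\nu_1^2q^2\le CJ^2q^2$, we also have
\begin{equation}\label{nu2}
|\nu_1-J|\le C\big(\sqrt{\ell(p+b_1)}+\ell\big).
\end{equation}
For $b_1>M$ this follows from \eqref{nu1}. For $b_1\le M$ and $|x|\le\frac12$, \eqref{point} gives
\begin{align*}
C\ell\ge F(\nu_1(1+x))-F(\nu_1)&=K\log(1+x)+M\log(1+xb_1/M)-x(M-\nu_1)-x(1+x)b_1\\
&\ge x(\nu_1-J)-x^2(K+2b_1),
\end{align*}
and optimizing in $x$ proves \eqref{nu2}. Now \eqref{claim2} follows from \eqref{nu1}, \eqref{nu2} and the identity
\[
U-W=(\|\zeta_{\nu_1}\|^2-p)+(\nu_1^2-J^2)q^2+2(\nu_1-J).
\]

By \eqref{bern} and \eqref{UW}, the bound \eqref{claim2} also holds for $|T|$, with $\Tr V$ in place of $J$. Multiplying by $\omega^2$ gives \eqref{main2} for $R_*=R$. For $R_*=\hat R_+$, insert $R\le\hat R_++|\hat R-R|$. The two new terms are at most $\frac12|\hat R-R|+C\ell\omega^2$ when $\Tr V\ge C\ell$.
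\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scale}]
We may assume $\nu\le n$. By \eqref{bern}, $\nu/2\le J+1\le3\nu$, $K\le Cb$ and $\xi\le Cb/\nu$. Put $w=p+b+b^2/\nu$ and $\lambda=c\min(\sqrt{t/w},\nu/N)$ with $c$ small, so that $\lambda\xi\le Cc$.

Corollary \ref{cor}(b) with $\theta=\lambda$ gives $U+W\le Ct/\lambda$. Hence $\|a\|^2\le2\|\zeta\|^2+2J^2q^2\le C(p+b+t/\lambda)$. Apply part (c) with $\mu=\lambda\nu/4$, $j=J+1$ and $\kappa=K$, once for $\theta=0$ and once for $\theta=\lambda$. Both right-hand sides are at most $Ct$. With $\sigma=\nu/(4j)\in[\frac1{12},\frac12]$, we obtain
\[
-\sigma W\le Ct/\lambda,\qquad-U-\sigma W\le Ct/\lambda .
\]
The three bounds give $|U|+|W|\le Ct/\lambda$. Then \eqref{bern} and \eqref{UW} give $|T|\le Ct/\lambda$.
\end{proof}

\section{Derivatives and law of $M$-estimators}\label{sec:der}

We use the area formula \cite[Chapter 3]{EG} in the following form. Let $\Phi$ be a locally Lipschitz map from an open subset of $\R^m$ to $\R^m$. If $\Phi$ is injective on a Borel set $A$, then $\int_A(G\circ\Phi)|\det\nabla\Phi|=\int_{\Phi(A)}G$ for every Borel $G\ge0$. Moreover, the points where $\nabla\Phi$ is singular or does not exist have an image of measure zero.

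\subsection{A parametrization of the data}
Let $\pi$ be the proximal map of $ng(\beta+\cdot)$. For $(z,e)\in\R^p\times\R^n$, put $h=\pi(z)$ and $\hp=\psi(e)$. The minimizers in \eqref{est} correspond bijectively to the solutions $(z,e)$ of
\begin{equation}\label{kkt}
z-h=X^\top\hp,\qquad\ep=e+Xh .
\end{equation}
Write $\Delta$ for the difference between the values at two points $(z_1,e_1)$ and $(z_2,e_2)$. Since $z-h$ is a subgradient at $h$, and $\psi$ is nondecreasing and 1-Lipschitz,
\begin{equation}\label{mono}
\|\Delta\hp\|^2\le\Delta(z-h)^\top\Delta h+\Delta e^\top\Delta\hp .
\end{equation}
The matrices $\Pi=\nabla\pi(z)$ and $D=\diag(\psi'(e))$ exist almost everywhere. They are symmetric, with eigenvalues $\pi_j$ and $d_i$ in $[0,1]$.

On $\{\hp\ne0\}$, put $a=(z-h)/s$. Let $O=O(\bp)\in\R^{n\times(n-1)}$ have orthonormal columns orthogonal to $\bp$. We split the sphere into two hemispheres, choose $O$ smoothly near each, and apply the area formula piece by piece. For $Z\in\R^{(n-1)\times p}$, define
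\[
\Phi(z,e,Z)=(X,\ep),\qquad X=OZ+\bp a^\top,\qquad\ep=e+Xh .
\]
The fibre of $\Phi$ over $(X,\ep)$ consists of the solutions of \eqref{kkt} with $\hp\ne0$. Denote differentials by dots. Then \eqref{kkt} gives
\begin{equation}\label{r12}
r_1:=\dot X^\top\hp=(I-\Pi)\dot z-X^\top D\dot e,\qquad r_2:=\dot\ep-\dot Xh=X\Pi\dot z+\dot e .
\end{equation}
The coordinates $(O^\top\dot X,r_1/s,r_2)$ of $(\dot X,\dot\ep)$ preserve volume, and $O^\top\dot X-\dot Z$ depends only on $(\dot z,\dot e)$. Hence $|\det\nabla\Phi|=s^{-p}|\mathcal P(1,0,1)|$, where
\[
\mathcal P(\alpha,\mu,\delta)=\det\begin{pmatrix}\alpha(I-\Pi)+\mu\Pi&-X^\top D\\X\Pi&I-D+\delta D\end{pmatrix}.
\]
Work in a measurably chosen eigenbasis of $\Pi$. Each column is then affine in a single $\pi_j$ or $d_i$. By multilinearity, for $\delta>0$,
\begin{equation}\label{expand}
\mathcal P(\alpha,\mu,\delta)=\sum_{S,\mathcal I}w_{S,\mathcal I}\,\alpha^{p-|S|}\delta^{|\mathcal I|-|S|}\det(\mu\delta I+Y^\top Y).
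\end{equation}
Here $S\subset\{1,\dots,p\}$ and $\mathcal I\subset\{1,\dots,n\}$, the matrix $Y$ is the submatrix of $X$ with rows $\mathcal I$ and columns $S$, and
\[
w_{S,\mathcal I}=\prod_{j\in S}\pi_j\prod_{j\notin S}(1-\pi_j)\prod_{i\in\mathcal I}d_i\prod_{i\notin\mathcal I}(1-d_i).
\]
In particular $\mathcal P(1,0,1)=\det\Gamma\ge0$, where $\Gamma=I-\Pi+X^\top DX\Pi$. Call a point \emph{regular} if $\Pi$ and $D$ exist there and $\det\Gamma>0$.

\subsection{Proof of Lemma \ref{lem:KJ}}
By the area formula, almost surely every solution with $\hp\ne0$ is regular. At a regular solution the system \eqref{kkt} has an invertible derivative, so the solution is isolated. All solutions share the same $\hp$ by \eqref{mono}, so they form a convex set. Therefore a regular point is the only point of its fibre.

By convexity and uniqueness, minimizers for responses $y'\to y$ converge to $\hat\beta$. Inverting \eqref{r12} with $\dot X=0$ then shows differentiability, with
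\begin{equation}\label{HV}
\frac{\partial X\hat\beta}{\partial y}=X\Pi\Gamma^{-1}X^\top D,\qquad V=D^{1/2}(I-B)D^{1/2},\qquad B=D^{1/2}X\Pi\Gamma^{-1}X^\top D^{1/2}.
\end{equation}
If $\Pi$ is invertible, then $\Pi\Gamma^{-1}=(\Pi^{-1}-I+X^\top DX)^{-1}$, so $0\preceq B\preceq I$. By continuity this holds in general. Thus $\df=\Tr B$ and $0\preceq V\preceq I$.

Given the data, draw $(S,\mathcal I)$ with probability $w_{S,\mathcal I}\det(Y^\top Y)/\det\Gamma$, and set
\[
K=|S|,\qquad J=|\mathcal I|-|S|\ge0 .
\]
By \eqref{expand} and Sylvester's determinant identity, for $x>0$,
\begin{align*}
\E[x^K\mid X,y]&=x^p\,\mathcal P(1/x,0,1)/\det\Gamma=\det(I+(x-1)B),\\
\E[x^J\mid X,y]&=\mathcal P(1,0,x)/\det\Gamma=\det(I+(x-1)V).
\end{align*}
These are generating functions of Bernoulli sums with the stated means. \qed

\medskip
Since $\Phi$ is injective on the regular points, $(z,e,Z,S,\mathcal I)$ has on $\{\hp\ne0\}$ the density
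\begin{equation}\label{law}
s^{-p}\,w_{S,\mathcal I}\det(Y^\top Y)\,\varphi(a)\varphi(Z)f(\ep).
\end{equation}

\section{Rank-one perturbations of the design}\label{sec:row}

\begin{proof}[Proof of Proposition \ref{prop:row}]
Define $\Phi'(z,e,Z)=(X',\ep)$ with $X'=X+\bp\phi^\top$, and view $E$ as a set of points $(z,e,Z)$.

\emph{Step 1: $\Phi'$ is injective on the regular points of $E$.} Suppose that two such points have the same image, so that $X_1-X_2=\bp_2\phi_2^\top-\bp_1\phi_1^\top$. By \eqref{kkt} and \eqref{mono},
\begin{align*}
\|\Delta\hp\|^2&\le\hp_2^\top(X_1-X_2)h_1-\hp_1^\top(X_1-X_2)h_2\\
&=s_1s_2\big\{-\Delta\phi^\top\Delta k+\tfrac12\|\Delta\bp\|^2(2-\delta_1-\delta_2)\big\}.
\end{align*}
Since $\|\Delta\hp\|^2=(\Delta s)^2+s_1s_2\|\Delta\bp\|^2$ and $\delta_i\ge\frac12$, we get
\begin{equation}\label{inj}
(\Delta s)^2/(s_1s_2)+\tfrac12\|\Delta\bp\|^2+\Delta\phi^\top\Delta k\le0 .
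\end{equation}
From $X'^\top\bp_i=a_i+\phi_i$ we find $(1+\theta)\Delta\phi=\theta X'^\top\Delta\bp+\mu\Delta k$. If $\theta>0$, then $u=0$ and $\|X'\|\le7\sqrt N$. So $\theta\|X'\|\le\sqrt\mu$ in all cases, and
\[
(1+\theta)\Delta\phi^\top\Delta k\ge\mu\|\Delta k\|^2-\sqrt\mu\,\|\Delta k\|\|\Delta\bp\|\ge-\tfrac14\|\Delta\bp\|^2 .
\]
Now \eqref{inj} forces $\Delta\bp=0$, and then $\mu\Delta k=0$ and $\Delta\phi=0$. Hence $X_1=X_2$. The two regular points lie in the same fibre of $\Phi$, so they coincide.

\emph{Step 2: the Jacobian.} We show that, almost everywhere on $E$,
\begin{equation}\label{jac}
|\det\nabla\Phi'|\ge\frac{s^{-p}\,\mathcal P(1+\theta,\mu,\delta)}{4\max(1,\delta)} .
\end{equation}
Write $\dot h=\Pi\dot z$, $\dot\psi=D\dot e$ and $P_\psi=I-\bp\bp^\top$. Then
\[
s\dot\phi=\theta r_1+\chi,\qquad\chi=\theta X^\top P_\psi\dot\psi+\mu(\dot h-k\bp^\top\dot\psi).
\]
The analogues of \eqref{r12} for $X'$ are
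\[
r_1'=(1+\theta)r_1+\chi,\qquad r_2'=r_2+(\delta-1)P_\psi\dot\psi-\bp k^\top(\theta r_1+\chi).
\]
As before, $s^p|\det\nabla\Phi'|$ is the absolute determinant of $(\dot z,\dot e)\mapsto(r_1',r_2')$. Adding $\frac\theta{1+\theta}\bp k^\top r_1'$ to $r_2'$ replaces $\theta r_1+\chi$ by $\chi/(1+\theta)$.

Both sides of \eqref{jac} are continuous in the matrices $\Pi$ and $D$, so we may take these invertible. In the variables $(\dot h,\dot\psi)$, the map then has matrix $A_0+A_1$, where
\begin{align*}
A_0&=\begin{pmatrix}(1+\theta)(\Pi^{-1}-I)+\mu I&-X^\top\\X&D^{-1}+(\delta-1)P_\psi\end{pmatrix},\\
A_1&=-\begin{pmatrix}0&(\theta a+\mu k)\bp^\top\\ \frac{\mu}{1+\theta}\bp k^\top&\frac1{1+\theta}\bp(\theta P_\psi Xk-\mu q^2\bp)^\top\end{pmatrix}.
\end{align*}
If $\mu=0$, then $A_1=0$. Otherwise let $G=\diag(\mu I_p,\frac12I_n)$. The symmetric part of $A_0$ dominates $G$, so $\|G^{1/2}A_0^{-1}G^{1/2}\|\le1$. On $E$ we have $\theta\|X\|\le\sqrt\mu/10$ and $\sqrt\mu\,q\le1/10$. Summing the norms of the three blocks gives
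\[
\|G^{-1/2}A_1G^{-1/2}\|\le\tfrac{3\sqrt2}{10}+\tfrac4{100}<\tfrac12 .
\]
As $A_1$ has rank at most two, $|\det(A_0+A_1)|\ge\frac14\det A_0$.

Let $v=(0,\bp)\in\R^{p+n}$. The symmetric part of $A_0$ also dominates $vv^\top$. Hence $v^\top A_0^{-1}v\in[0,1]$ when $A_0$ is invertible, and in all cases
\[
\det(A_0+(\delta-1)vv^\top)\le\max(1,\delta)\det A_0 .
\]
The left-hand side times $\det\Pi\det D$ equals $\mathcal P(1+\theta,\mu,\delta)$. This proves \eqref{jac}.

\emph{Step 3: integration.} We have $\varphi(X')=\varphi(a)\varphi(Z)e^{-a^\top\phi-\|\phi\|^2/2}$. By Steps 1 and 2 and the area formula,
\begin{equation}\label{int}
\int_{E\cap\{\text{regular}\}}s^{-p}\,\frac{\mathcal P(1+\theta,\mu,\delta)}{\max(1,\delta)}\,e^{-a^\top\phi-\|\phi\|^2/2}\varphi(a)\varphi(Z)f(\ep)\,dz\,de\,dZ\le4 .
\end{equation}
Fix $(z,e,S,\mathcal I)$ such that the polynomial $Z\mapsto w_{S,\mathcal I}\det(Y^\top Y)$ is not zero. Other choices do not contribute to \eqref{law}. Almost every $Z$ is then regular. Let $\langle\cdot\rangle$ denote integration against $I\{\|X\|\le3\sqrt N\}\varphi(Z)f(\ep)\,dZ$. In view of \eqref{expand}, \eqref{law} and \eqref{int}, it remains to prove
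\begin{equation}\label{gram}
\langle\det(xI+Y^\top Y)\rangle\ge L(x)\langle\det(Y^\top Y)\rangle,\qquad x\ge0 .
\end{equation}

Choose an orthonormal basis $v_1,\dots,v_K$ of the span of the eigenvectors indexed by $S$, with $v_3,\dots,v_K$ orthogonal to $a$ and $h$. For $A\subset\{1,\dots,K\}$, let $\Gamma_A$ be the Gram determinant of the vectors $(Xv_m)_{\mathcal I}$, $m\notin A$. Then $\det(xI+Y^\top Y)=\sum_Ax^{|A|}\Gamma_A$.

Let $m\in A\subset\{3,\dots,K\}$, and fix $Z$ on $v_m^\perp$. We have $Xv_m=OZv_m$, and $\ep$ does not depend on $Zv_m$. So under $\langle\cdot\rangle$, the vector $Zv_m$ is a standard normal vector restricted to a symmetric convex set. Such a vector is centered with covariance at most $I$, by the Brascamp--Lieb inequality \cite[Theorem 5.1]{BL}. If $\Gamma_A>0$, then $\Gamma_{A\setminus\{m\}}/\Gamma_A$ is the squared norm of a projection of $Xv_m$ of rank $J+|A|$. If $\Gamma_A=0$, then $\Gamma_{A\setminus\{m\}}=0$. Hence $\langle\Gamma_{A\setminus\{m\}}\rangle\le(J+|A|)\langle\Gamma_A\rangle$. By induction,
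\[
\langle\Gamma_A\rangle\ge\frac{J!}{(J+|A|)!}\langle\Gamma_\emptyset\rangle .
\]
Summing over $A\subset\{3,\dots,K\}$ gives \eqref{gram}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (a) and (b), apply Proposition \ref{prop:row} with $\phi=-u$, and average over $u\sim N(0,\frac\theta{1-\theta}I_p)$. Write $k=q\bar k$ with $\|\bar k\|=1$, and $a=a_1\bar k+a_\perp$ with $a_\perp\perp\bar k$. Let $\varphi_\theta$ be the $N(0,\theta)$ density. Integrate out the part of $u$ orthogonal to $\bar k$. By Markov's inequality, outside an event of probability $4e^{-t}$,
\[
(1-\theta)^{p/2}e^{\theta\|a_\perp\|^2/2}\int_{qx\ge-1/2}e^{a_1x}\frac{(1+qx)^J}{\max(1,1+qx)}\varphi_\theta(x)\,dx\le e^t .
\]
For (a), restrict the integral to $[\theta\sqrt N,\theta\sqrt N+\sqrt\theta]$ and use $|a_1|\le3\sqrt N$.

For (b), put $x_0=\theta(a_1+Jq)$ and restrict the integral to $|x-x_0|\le\sqrt\theta$. There $|qx|\le\theta\xi+\sqrt{\theta\xi}\le\frac12$, so
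\[
J\log(1+qx)\ge Jqx-Jq^2x^2\ge Jqx-2\theta^2J\xi^2-2\theta\xi .
\]
Completing the square gives $\frac\theta2\|\zeta\|^2+\frac p2\log(1-\theta)\le t+C+2\theta^2J\xi^2$, which implies (b).

For (c), take $u=0$, so that $|1-\delta|\le\eta$. Outside an event of probability $4e^{-t}$, the integrand in Proposition \ref{prop:row} is at most $e^t$. Using $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$, we get
\[
-\theta U-\mu k^\top\zeta+\log L(\mu\delta)\le t+1+\theta^2(p+\|a\|^2)+\mu^2q^2+J\eta^2 .
\]
Let $m=\lfloor(\kappa-2)_+\rfloor$ and $x=\mu\delta/j\le2$. We have $(J+l)!/J!\le j^le^{l(l-1)/(2j)}$. Jensen's inequality for the binomial law with parameters $m$ and $x/(1+x)$ then gives
\[
\log L(\mu\delta)\ge m\log(1+x)-\frac{m^2x^2}{2j}\ge\frac{\kappa\mu}j-\frac{\kappa\mu\eta}j-6-\frac{\mu^2}{j^2}\Big(\kappa+\frac{\kappa^2}j\Big).
\]
Finally, $\kappa\mu\eta/j\le j\eta^2+\kappa^2\mu^2/j^3$.
\end{proof}

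\section{Comparison with two Gaussian vectors}\label{sec:two}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Only points with $h\ne0$ contribute. Put $r=\|h\|$, $\bar h=h/r$ and $P_h=I-\bar h\bar h^\top$. For fixed $w\in\R^n$, define $\Psi_w(z,e)=(x,\ep)\in\R^p\times\R^n$ by
\begin{equation}\label{aux}
z-h=sx-(w^\top\hp)\bar h,\qquad e-\ep=rw-(x^\top h)\bp .
\end{equation}
These are the stationarity equations of Gordon's auxiliary problem. Set $\nu=w^\top\hp/r$ and $\tau=x^\top k$, and restrict $\Psi_w$ to $\{\nu>0,\ \tau>-1\}$.

\emph{Step 1: injectivity.} For two points with the same image, substitute \eqref{aux} in \eqref{mono}. The terms $\Delta s\,\Delta(x^\top h)$ and $\Delta r\,\Delta(w^\top\hp)$ each appear twice with opposite signs, which leaves
\[
(\Delta s)^2+\tfrac12s_1s_2(2+\tau_1+\tau_2)\|\Delta\bp\|^2+\tfrac12r_1r_2(\nu_1+\nu_2)\|\Delta\bar h\|^2\le0 .
\]
So the two points share $\hp$ and $\bar h$, and hence the subgradient $z-h$. By convexity, these three vectors are constant on the segment joining the points. The second equation in \eqref{aux} is affine on this segment, so the whole segment has the same image. Therefore $\Psi_w$ is injective on the set where its derivative exists and is invertible.

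\emph{Step 2: the Jacobian.} Let $X_0=\bp x^\top-w\bar h^\top$. Differentiating \eqref{aux} gives
\[
s\dot x=(I-\Pi+\nu P_h\Pi)\dot z-X_0^\top D\dot e,\qquad\dot\ep-\bp h^\top\dot x=X_0\Pi\dot z+(I+\tau P_\psi D)\dot e .
\]
As in \eqref{expand}, the Jacobian determinant is $s^{-p}\sum_{S,\mathcal I}w_{S,\mathcal I}Q_{S,\mathcal I}$, where
\[
Q_{S,\mathcal I}=\det\begin{pmatrix}\nu(P_h)_{SS}&-Y_0^\top\\Y_0&I+\tau(P_\psi)_{\mathcal I\mathcal I}\end{pmatrix},\qquad Y_0=(X_0)_{\mathcal IS}.
\]
Choose orthonormal bases that diagonalize $(P_h)_{SS}$ and $(P_\psi)_{\mathcal I\mathcal I}$. Their eigenvalues $\alpha_j$ and $\alpha_i'$ lie in $[0,1]$, and in each family at most one differs from 1. Since $Y_0$ has rank at most two, expansion in principal minors gives
\begin{equation}\label{Q}
Q_{S,\mathcal I}=\sum_{|A|=|A'|\le2}\det\big((Y_0)_{A'A}\big)^2\prod_{j\notin A}\nu\alpha_j\prod_{i\notin A'}(1+\tau\alpha_i')=\sum_{l,m}c_{lm}\,\nu^l(1+\tau)^m .
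\end{equation}
Here $X_0$ is held fixed in the last expansion. We have $c_{lm}\ge0$, $K-2\le l\le K$ and $M-3\le m\le M$, where $K=|S|$ and $M=|\mathcal I|$. The area formula, integrated over $w$, now gives
\begin{equation}\label{int2}
\sum_{S,\mathcal I}\int_{\nu>0,\ \tau>-1}s^{-p}w_{S,\mathcal I}\,Q_{S,\mathcal I}\,f_0(x)f(\ep)\varphi(w)\,dz\,de\,dw\le1 .
\end{equation}

\emph{Step 3: comparison with \eqref{law}.} Substitute $w=\nu q\bp-OZ\bar h$, so that $dw=q\,d\nu\,d(Z\bar h)$. Then
\[
x=\zeta_\nu,\qquad\tau=\tau_\nu,\qquad\ep=e+Xh,\qquad X=X_0+OZP_h,
\]
and
\[
\varphi(x)\varphi(w)=(2\pi)^{-1/2}e^{-\nu\tau_\nu}\varphi(a)\varphi(Z\bar h).
\]
Let $\E_0$ denote Gaussian integration over $ZP_h$, on which $\ep$ does not depend. By \eqref{law}, inequality \eqref{int2} implies
\begin{equation}\label{ratio}
\E\Big[I\{\hp\ne0\}\,q\int_{\nu>0,\ \tau_\nu>-1}\frac{f_0(\zeta_\nu)}{\varphi(\zeta_\nu)}\,e^{-\nu\tau_\nu}\frac{Q_{S,\mathcal I}}{\E_0\det(Y^\top Y)}\,d\nu\Big]\le\sqrt{2\pi}.
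\end{equation}

Under $\E_0$, the matrix $Y-Y_0$ has independent centered entries with variances $\alpha_i'\alpha_j$. Its distinct minors are orthogonal. A minor of size $l$ has second moment $l!$ times the product of the corresponding $\alpha_j$ and $\alpha_i'$. By the Cauchy--Binet and Laplace formulas, $\E_0\det(Y^\top Y)$ is therefore obtained from \eqref{Q} on replacing each monomial $\nu^l\tau^{l'}$ by $l!\,I\{l=l'\}$. That is,
\[
\E_0\det(Y^\top Y)=\sum_{l\le m}c_{lm}\frac{m!}{(m-l)!}\le\frac{N^3M!}{J!}\sum_{l,m}c_{lm}.
\]
On the other hand, \eqref{Q} gives
\[
Q_{S,\mathcal I}\ge\frac{\nu^K(1+\tau)^M}{(1+\nu)^2(2+\tau)^3}\sum_{l,m}c_{lm}.
\]
Inserting these two bounds in \eqref{ratio} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BEM} M. Bayati, M. A. Erdogdu and A. Montanari. Estimating LASSO risk and noise level. \emph{Advances in Neural Information Processing Systems} 26, 2013.
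\bibitem{B23} P. C. Bellec. Out-of-sample error estimation for M-estimators with convex penalty. \emph{Inf. Inference} 12 (2023), 2782--2817. arXiv:2008.11840.
\bibitem{ALO1} P. C. Bellec. Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference I. arXiv:2501.02624.
\bibitem{ALO2} P. C. Bellec. Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference II: General convex penalties. arXiv:2611.21877.
\bibitem{CGCV} P. C. Bellec, J.-H. Du, T. Koriyama, P. Patil and K. Tan. Corrected generalized cross-validation for finite ensembles of penalized estimators. arXiv:2310.01374.
\bibitem{BK} P. C. Bellec and T. Koriyama. Error estimation and adaptive tuning for unregularized robust M-estimator. \emph{J. Mach. Learn. Res.} 26 (2025). arXiv:2312.13257.
\bibitem{BS} P. C. Bellec and Y. Shen. Derivatives and residual distribution of regularized M-estimators with application to adaptive tuning. \emph{Conference on Learning Theory}, PMLR 178 (2022), 1912--1947.
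\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{CMW} M. Celentano, A. Montanari and Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.} 51 (2023).
\bibitem{DS} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, 2001.
\bibitem{DRVW} A. Deshpande, L. Rademacher, S. Vempala and G. Wang. Matrix approximation and projective clustering via volume sampling. \emph{Theory Comput.} 2 (2006).
\bibitem{EG} L. C. Evans and R. F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
\bibitem{Gordon} Y. Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50 (1985).
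\bibitem{Leeb} H. Leeb. Evaluation and selection of models for out-of-sample prediction when the sample size is small relative to the complexity of the data-generating process. \emph{Bernoulli} 14 (2008).
\bibitem{MT} M. B. McCoy and J. A. Tropp. From Steiner formulas for cones to concentration of intrinsic volumes. \emph{Discrete Comput. Geom.} 51 (2014).
\bibitem{MM} L. Miolane and A. Montanari. The distribution of the Lasso: Uniform control over sparse balls and adaptive parameter tuning. \emph{Ann. Statist.} 49 (2021).
\bibitem{Ramer} R. Ramer. On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.} 15 (1974).
\bibitem{Robbins} H. Robbins. Statistical methods related to the law of the iterated logarithm. \emph{Ann. Math. Statist.} 41 (1970).
\bibitem{TAH} C. Thrampoulidis, E. Abbasi and B. Hassibi. Precise error analysis of regularized M-estimators in high dimensions. \emph{IEEE Trans. Inform. Theory} 64 (2018).
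\end{thebibliography}

\end{document}
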